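\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On finite groups whose power graph has no long induced path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
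Cameron, Manna and Mehatari determined the finite simple groups whose power graph is a cograph, that is, has no induced path on four vertices. We consider paths of every length. We determine the simple groups with no induced path on $k$ vertices for each $k\le61$. We then show that the power graph of a non-abelian simple group $G$ has an induced path on at least $c|G|^{1/2}$ vertices, and clique-width at least $c|G|^{1/2}$, with the following exceptions. For $\PSL(2,q)$ and $\Sz(q)$ the correct exponent is $0$. For $\PSL(3,q)$ with $q$ a Fermat prime, and $\PSU(3,q)$ with $q$ a Mersenne prime, it is $3/8$. The bound on clique-width is sharp up to the constant. We also restrict the composition factors of any finite group without long induced paths, and show that infinitely many simple groups have no induced path on $47$ vertices.
\end{abstract}

\section{Introduction}

The \emph{power graph} $P(G)$ of a finite group $G$ has vertex set $G$, two distinct elements being adjacent when one is a power of the other. A graph is \emph{$P_k$-free} if it has no induced path on $k$ vertices. The $P_4$-free graphs are the \emph{cographs}; they are also the graphs of clique-width at most $2$ \cite{CO}. This gives two measures of how far $P(G)$ is from being a cograph. We write $\lambda(G)$ for the largest number of vertices in an induced path of $P(G)$, and $\cw(G)$ for the clique-width of $P(G)$. Neither increases on passing to a subgroup.

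The closest earlier results are these.
\begin{itemize}
\item Manna, Cameron and Mehatari \cite{MCM} found the nilpotent groups with $\lambda(G)\le3$. These are the groups of prime power order and the cyclic groups whose order is a product of two distinct primes.
\item Cameron, Manna and Mehatari \cite{CMM} showed that the non-abelian simple groups with $\lambda(G)\le3$ are $\PSL(3,4)$ and those groups $\PSL(2,q)$ and $\Sz(q)$ which satisfy an arithmetic condition. They asked whether there are infinitely many.
\item Brachter and Kaja extended this to all non-solvable groups, and described the solvable ones \cite{BK1}. They also found the simple groups with chordal power graph \cite{BK2}.
\item Mandal and Manna \cite{MM} studied the effect of forbidding both $P_5$ and its complement. Bubboloni, Fumagalli and Praeger \cite{BFP} treated the cograph problem for the enhanced power graph; see \cite{Manna} for recent work relating these conditions.
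\end{itemize}

We replace $P_4$ by an arbitrary path. Put
\begin{align*}
\mathcal M(\PSL(2,q))&=\{(q-1)/d,\ (q+1)/d\},\quad d=\gcd(2,q-1),\\
\mathcal M(\Sz(q))&=\{q-1,\ q+\sqrt{2q}+1,\ q-\sqrt{2q}+1\}.
\end{align*}
The number $\lambda(C_m)$ depends only on the exponents in the prime factorisation of $m$. The main theorem of \cite{CMM} is the case $k=4$ of our first result.

\begin{theorem}\label{t:small}
Let $4\le k\le61$ and let $G$ be a non-abelian finite simple group. Then $P(G)$ is $P_k$-free if and only if one of the following holds:
\begin{enumerate}
\item $G$ is $\PSL(2,q)$ or $\Sz(q)$, and $\lambda(C_m)<k$ for all $m\in\mathcal M(G)$;
\item $G=\PSL(3,4)$;
\item $G=A_7$ and $k\ge8$.
\end{enumerate}
The statement fails for $k=62$, since $\lambda(M_{22})=61$.
\end{theorem}

Our main result covers all $k$. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$.

\begin{theorem}\label{t:main}
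Let $G$ be a non-abelian finite simple group, and let $\mu$ be either $\lambda$ or $\cw$.
\begin{enumerate}
\item If $G$ is $\PSL(2,q)$ or $\Sz(q)$, then $\mu(G)=|G|^{o(1)}$.
\item If $G$ is $\PSL(3,q)$ with $q$ a Fermat prime, or $\PSU(3,q)$ with $q$ a Mersenne prime, then $|G|^{3/8}\ll\mu(G)\le|G|^{3/8+o(1)}$.
\item In all other cases $\mu(G)\ge c|G|^{1/2}$, where $c>0$ is an absolute constant.
\item For infinitely many primes $q$, the group $G=\PSL(3,q)$ falls under \textup{(c)} and has $\cw(G)\asymp|G|^{1/2}$. Also $\lambda(G)=|G|^{1/2+o(1)}$ along any sequence of primes $q$ for which $q-1$ has a prime factor of size $q^{1-o(1)}$.
\item If $G$ is alternating or classical and its degree or rank tends to infinity, then $\mu(G)=|G|^{1-o(1)}$, uniformly in the field.
\end{enumerate}
With finitely many exceptions, the lower bounds in \textup{(b)} and \textup{(c)} also hold for the length of a longest induced cycle.
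\end{theorem}

So, for every $k$, the non-abelian simple groups with $P_k$-free power graph are those in Theorem~\ref{t:small}(a) and finitely many others, of order $O(k^{8/3})$. A qualitative form of this holds without assuming simplicity.

\begin{theorem}\label{t:sections}
There is a function $f$ with the following property. If $G$ is a finite group and $P(G)$ is $P_k$-free, then every non-abelian simple section $S$ of $G$ either has order at most $f(k)$, or is $\PSL(2,q)$ or $\Sz(q)$ with $\lambda(C_m)<k$ for all $m\in\mathcal M(S)$.
\end{theorem}

We do not settle the question of \cite{CMM}, but we answer its analogue for a longer path.

\begin{theorem}\label{t:inf}
Infinitely many non-abelian finite simple groups have $P_{47}$-free power graph.
\end{theorem}

The existence of a sequence of primes as in the second sentence of Theorem~\ref{t:main}(d) follows from the Poisson--Dirichlet law for the prime factors of $q-1$, claimed in the recent preprint \cite{OAI}. Granting that law, the exponent $1/2$ is optimal for $\lambda$ as well as for $\cw$. None of our theorems depends on \cite{OAI}. We use the classification of finite simple groups, and we make no attempt to compute $c$.

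\begin{problem}
Can $f$ in Theorem~\ref{t:sections} be taken to be a polynomial?
\end{problem}

\section{Paths from commuting subgroups}

For coprime integers $a,b>1$, let $\Gamma_{a,b}(G)$ be the bipartite graph whose parts are the cyclic subgroups of order $a$ and those of order $b$, with adjacency meaning that the subgroups centralise each other. The following observation, for prime orders, is essentially in \cite[Section 3]{BK2}.

\begin{lemma}\label{l:sub}
The graph obtained by subdividing each edge of $\Gamma_{a,b}(G)$ once is an induced subgraph of $P(G)$. In particular, a path on $v$ vertices in $\Gamma_{a,b}(G)$, induced or not, gives $\lambda(G)\ge2v-1$.
\end{lemma}

\begin{proof}
Choose a generator of each vertex, and a generator of the cyclic group $XY$ for each edge $\{X,Y\}$. Adjacency of the chosen elements is containment of the corresponding subgroups, and the only vertices contained in $XY$ are $X$ and $Y$.
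\end{proof}

A \emph{star} in $G$ consists of a vertex of some $\Gamma_{a,b}(G)$, its \emph{centre}, and some of its neighbours, its \emph{leaves}. The averaging in the next proof follows the method of Babai and Szegedy \cite{BS} for symmetric graphs.

\begin{lemma}\label{l:star}
Suppose that each member of a star has at least $m$ conjugates. Suppose also that every element of $G$ is a product of at most $L$ elements, each normalising some member. Then
\[\lambda(G)\ge\frac{m}{4L+2},\qquad \cw(G)\ge\frac{m}{12L+6}.\]
If $m>8L+4$, then $P(G)$ has an induced cycle of length at least $m/(2L+1)$.
\end{lemma}

\begin{proof}
Let $Y$ be the centre, let $\Gamma$ be the subgraph of $\Gamma_{a,b}(G)$ induced on the conjugates of the members, and let $w$ be its tree-width. If $g$ normalises a member, then $Y^g$ is at distance at most $2$ from $Y$. So for every $g\in G$ we can fix a path $\pi_g$ in $\Gamma$ from $Y$ to $Y^g$ with at most $2L+1$ vertices.

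By the standard separator property of tree-width, there is a set $Z$ of at most $w+1$ vertices such that no component of $\Gamma-Z$ contains more than half of the conjugates of $Y$. Choose $g,h\in G$ independently and uniformly. The ends $Y^h$ and $Y^{gh}$ of $(\pi_g)^h$ are independent uniform conjugates of $Y$, so this path meets $Z$ with probability at least $1/2$. For fixed $g$, each of its vertices is uniform on a class of size at least $m$. Hence $(2L+1)(w+1)/m\ge1/2$, that is, $w+1\ge m/(4L+2)$.

If $w\ge2$, then $\Gamma$ has a cycle of length at least $w+1$ \cite{Bir}, and Lemma~\ref{l:sub} gives an induced cycle twice as long. If $w\le1$, the bound on $\lambda$ is trivial. Finally, a graph of clique-width $t$ with no $K_{2,2}$ subgraph has tree-width at most $3t-1$ \cite{GW}. Applying this to the subdivision of $\Gamma$ gives $\cw(G)\ge(w+1)/3$.
\end{proof}

For Theorem~\ref{t:small} a greedy argument suffices. When the two parts of a bipartite graph are called points and lines, a \emph{chain} is a path $f_1,\ell_1,f_2,\dots,\ell_{j-1},f_j$ starting and ending at points. By Lemma~\ref{l:sub}, a chain with $j\ge16$ gives $\lambda(G)\ge61$.

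\begin{lemma}\label{l:greedy}
We have $\lambda(G)\ge61$ if $\Gamma_{a,b}(G)$ has a non-empty subgraph of either of the following kinds:
\begin{enumerate}
\item a graph of minimum degree at least $16$;
\item the incidence graph of a geometry in which two points are on at most one line, each line has at least three points, and each point is on at least eight lines.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), an end of a longest path has $16$ neighbours on the path, so the path has at least $32$ vertices. In (b), take a longest chain. A line through $f_j$ other than $\ell_{j-1}$ is either an earlier $\ell_i$ or, by maximality, has all its points on the chain. Either way it contains two of $f_1,\dots,f_{j-1}$. The lines through $f_j$ meet nowhere else, so $j-1\ge1+2\cdot7$.
\end{proof}

\section{Examples}

Generators of the same cyclic subgroup are adjacent twins in $P(G)$, so an induced path on at least three vertices contains at most one of them. An induced path on at least four vertices avoids the identity. We write $\tau(m)$ for the number of divisors of $m$, and recall that $\tau(m)=m^{o(1)}$.

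\begin{proposition}\label{p:part}
If $G$ is $\PSL(2,q)$ or $\Sz(q)$, then $\lambda(G)$ is the maximum of $3$ and the numbers $\lambda(C_m)$, $m\in\mathcal M(G)$. Moreover, Theorem~\ref{t:main}(a) holds.
\end{proposition}

\begin{proof}
It is well known that $G$ is partitioned by its Sylow subgroups in the defining characteristic and by cyclic subgroups with orders in $\mathcal M(G)$. Every edge of $P(G)$ lies in one part. A Sylow subgroup contributes a cograph \cite{MCM}, and $C_m$ contributes a graph with at most $\tau(m)$ classes of twins. Since $P(G)$ is not complete, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inf}]
Heath-Brown \cite[Appendix]{BLS} proved that there are infinitely many primes $q\equiv5\pmod{72}$ for which $(q^2-1)/24$ has at most seven prime factors, counted with multiplicity. For such $q>5$, both $(q-1)/4$ and $(q+1)/6$ exceed $1$. So each $m\in\mathcal M(\PSL(2,q))$ has at most seven prime factors.

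An induced path on $v\ge4$ vertices in $P(C_m)$ therefore gives one in the comparability graph of the non-empty proper subsets of a $7$-set. As in Lubell's proof of Sperner's theorem, take a random maximal nested family of subsets. It meets the path in nothing, one vertex or one edge. So the expected number of vertices it contains, less the expected number of edges, is at most $1$. For $1\le i<j\le6$ one checks that
\[\frac12\binom7i^{-1}+\frac12\binom7j^{-1}-\frac{i!\,(j-i)!\,(7-j)!}{7!}\ge\frac3{140},\]
with equality at $(i,j)=(3,4)$. Summing over the edges, and adding at least $1/70$ for each end, gives $3(v-1)/140+1/35\le1$. So $v\le46$, and Proposition~\ref{p:part} applies.
\end{proof}

\begin{example}\label{e:S6}
We have $\lambda(S_6)\ge61$. Let $S_6$ act on $\mathbb Z_5\cup\{\infty\}$. Let a pair stand for its transposition, and a triple for the group of order $3$ supported on its complement. A pair commutes with each triple containing it. The successive translates of the sequence
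\[\infty0,\quad\infty01,\quad01,\quad012,\quad02,\quad\infty02\]
by $0,2,4,1,3$ form a $30$-cycle in $\Gamma_{2,3}(S_6)$. Attaching the unused triple $013$ to $01$ gives a path on $31$ vertices.
\end{example}

\begin{example}\label{e:A7}
We have $\lambda(A_7)=7$. Delete the identity and identify generators of the same subgroup. Each non-trivial component is then a tree. It has a subgroup of order $3$ at the root, joined to three subgroups of order $6$. Each of these is joined to its involution, and each involution to three subgroups of order $4$. A longest path has orders $4,2,6,3,6,2,4$.
\end{example}

\section{Finite simple groups}

In this section we prove Theorem~\ref{t:main}. For (b) and (c) we may discard finitely many groups. So, once (e) is proved, it is enough to consider a fixed Lie type with $q$ large. We begin with (e).

\begin{proposition}
Theorem~\ref{t:main}(e) holds.
\end{proposition}

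\begin{proof}
Let $G=A_n$, and fix odd primes $r<s$. Take $\lfloor n/rs\rfloor$ disjoint blocks of $rs$ points, and an $rs$-cycle on each. Let $y$ be the product of the $r$th powers of these cycles. For each set $E$ of three blocks, let $x_E$ be the product of the $s$th powers of the cycles on the other blocks. Then $\langle y\rangle$ is the centre of a star with leaves $\langle x_E\rangle$.

Each of these elements fixes fewer than $4rs$ points and has at most $n/r$ other cycles. So the normalisers have order at most $|G|^{1/r+o(1)}$. Every $3$-cycle centralises some $x_E$, so Lemma~\ref{l:star} applies with $L=n$. As $r$ is arbitrary, the result follows.

Now let $G$ be classical, with natural module $V$ of dimension $N$ over $\GF(Q)$. In the linear case take a basis $e_1,\dots,e_n$. Otherwise take hyperbolic pairs $e_i,f_i$ $(i\le n)$, whose span has an orthogonal complement $V_0$ of dimension at most $2$. The quasisimple group contains $\SL(n,Q)$, acting naturally on the $e_i$, dually on the $f_i$ and trivially on $V_0$.

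Fix odd primes $d<e$. Let $r$ and $s$ be primitive prime divisors of $Q^d-1$ and $Q^e-1$. Multiplication by elements of orders $r$ and $s$ on $\GF(Q^{de})$ gives commuting matrices $\xi,\eta\in\SL(de,Q)$, with $d$ and $e$ distinct eigenvalues respectively, of equal multiplicities. Form $\lfloor n/de\rfloor$ blocks of $de$ indices. Let $y$ act as $\eta$ on every block. For each set $E$ of two blocks, let $x_E$ act as $\xi$ on the other blocks. All remaining $e_i$ are to be fixed. The images in $G$ give a star with centre $\langle y\rangle$.

The eigenvalues of these elements have multiplicity at most $2N/d+O(de)$. So their centralisers have order at most $Q^{2N^2/d+O(deN)}$, and the normalisers are larger by a factor of at most $Q^e$. Hence each member has at least $|G|^{1-O(1/d)-o(1)}$ conjugates. A subgroup $\langle U_\alpha,U_{-\alpha}\rangle$ generated by opposite root subgroups involves only $V_0$ and at most two indices, so it centralises some $x_E$. By the Bruhat decomposition, every element of $G$ is a product of $O(N^2)$ elements of such subgroups. Apply Lemma~\ref{l:star}, and let $d$ grow.
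\end{proof}

\subsection{Groups of a fixed Lie type}

Fix a type other than $A_1$ and ${}^2B_2$, and let $q$ be a large power of the prime $p$. Implied constants may depend on the type. We use standard facts from \cite{Carter,Wilson}, and the maximal subgroups listed in \cite{BHR,Kleidman}.

Call a subgroup \emph{ample} if it has $\gg|G|^{1/2}$ conjugates. Call a star \emph{generating} if the normalisers of its members generate $G$. The product theorem \cite{PS} (see also \cite{BGT}) gives $\delta>0$, depending only on the type, such that every generating set $A$ of $G$ has $A^3=G$ or $|A^3|\ge|A|^{1+\delta}$. In each star below, the union of the normalisers has at least $q$ elements, so $L$ is bounded in Lemma~\ref{l:star}. Thus \emph{it suffices to find a generating star of ample subgroups}. In case (b) of the theorem we need only $\gg q^3$ conjugates.

Suppose that $G$ is not a Ree group. Let $\mathbf G$ be the corresponding adjoint algebraic group, with maximally split torus $T$, root system $\Phi$, simple roots $\Pi$ and rank $l=|\Pi|$. Let $\sigma$ be the symmetry of $\Pi$ defining $G$, trivial if $G$ is untwisted. Then $|G|\asymp q^{|\Phi|+l}$.

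For semisimple $g\in G$, let $\Psi(g)$ be the root system of its connected centraliser in $\mathbf G$. Then $|C_G(g)|\ll q^{|\Psi(g)|+l}$, and the index of $C_G(g)$ in $N_G(\langle g\rangle)$ is at most the order of the Weyl group. So
\begin{equation}\label{e:ample}
\langle g\rangle\text{ is ample if }|\Psi(g)|\le B,\qquad\text{where }B=(|\Phi|-l)/2.
\end{equation}

Let $a$ and $b$ be the largest prime powers dividing $q-1$ and $q+1$. Both tend to infinity with $q$, and they are then coprime. Let $\xi$ be the $z$th power of an element of order $a$ in $\GF(q)^*$, where $z$ is the index of the root lattice in the weight lattice.

For a proper $\sigma$-stable subset $J$ of $\Pi$, define $x_J\in T$ by $\alpha(x_J)=1$ for $\alpha\in J$ and $\alpha(x_J)=\xi$ for $\alpha\in\Pi\setminus J$. Since $\xi$ is a $z$th power, $x_J$ comes from the finite simply connected group, and so lies in $G$. All the $x_J$ have the same order as $\xi$. For large $q$, the system $\Psi(x_J)$ is the subsystem $\Phi_J$ spanned by $J$, and $x_J$ centralises the corresponding root subgroups.

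\subsection{Simple groups of Lie type of low rank}

Write $\PSL^+=\PSL$ and $\PSL^-=\PSU$, and identify $\eps=\pm$ with $\pm1$. If $q>9$ and $q-\eps$ is a power of $2$, then $q$ is a Fermat prime $(\eps=+)$ or a Mersenne prime $(\eps=-)$. The stabiliser of a non-isotropic point is maximal in $\PSU(3,q)$.

\begin{itemize}
\item \emph{$G=\PSL^\eps(3,q)$, with $q$ odd and $q-\eps$ not a power of $2$.} Let $\zeta$ have odd prime order dividing $q-\eps$. Take the centre generated by $\diag(\zeta,1,\zeta^{-1})$, and leaves generated by $\diag(-1,-1,1)$ and $\diag(1,-1,-1)$, using an orthonormal basis if $\eps=-$. They are ample by \eqref{e:ample}. The centralisers of the leaves contain the simple root subgroups and their opposites if $\eps=+$, and are distinct maximal subgroups if $\eps=-$.

\item \emph{$G=\PSU(3,q)$, with $q$ even or a Mersenne prime.} Take the centre generated by a homology. It is ample, and its centraliser $M$ is the stabiliser of a non-isotropic point. Take a leaf generated by a transvection in $M$. This has $\gg q^4/p$ conjugates, as required, and is centralised by a Sylow $p$-subgroup, which does not lie in $M$.

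\item \emph{$G={}^2G_2(q)$.} An element of odd prime order dividing $q+1$ generates a subgroup with normaliser of order $6(q+1)$, and it centralises a four-group \cite{Ward,Kleidman}. Use it for the centre, and two involutions of the four-group for the leaves. Their centralisers are distinct maximal subgroups of index $\asymp q^4$, while $|G|\asymp q^7$.

\item \emph{$G$ is in the table below.} Let $\alpha,\beta$ be the two simple roots (relative roots for ${}^2F_4$), and let $u_\pm\in U_{\pm\alpha}$ be non-identity elements. The last column gives the order of magnitude of the class of $u_\pm$; see \cite{Shinoda} for the last row.
\[\begin{array}{l|l|c|c}
G&\alpha&|G|^{1/2}&|u_\pm^G|\\\hline
\PSL(3,q),\ q\text{ even or a Fermat prime}&\text{either}&q^4&q^4\\
\PSp(4,q),\ q\text{ odd}&\text{short}&q^5&q^6\\
G_2(q),\ p\ne3&\text{short}&q^7&q^8\\
{}^2F_4(q)&\langle U_{\pm\alpha}\rangle\cong\SL(2,q)&q^{13}&q^{14}
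\end{array}\]
Dividing by $p-1$ shows that the leaves $\langle u_\pm\rangle$ are ample, except in the Fermat case, where they have $\gg q^3$ conjugates. The centre is $\langle x_{\{\alpha\}}\rangle$, which is ample by \eqref{e:ample}. For ${}^2F_4(q)$ use instead the centre of the Levi subgroup $C_{q-1}\times\SL(2,q)$; its normaliser has order $\ll q^{11}$, because non-trivial semisimple elements of $F_4$ in characteristic $2$ have centralisers of dimension at most $22$. The centre commutes with $U_{\pm\alpha}$, while $u_+$ commutes with $U_{-\beta}$ and $u_-$ with $U_\beta$. So the star is generating.

\item \emph{$G=G_2(q)$ with $p=3$.} Some prime $r\ge5$ divides $q-1$. Define $x_{\{\alpha\}}$ and $x_{\{\beta\}}$ with $\xi$ of order $r$, and use them for the leaves. Root coefficients are at most $3$, so each has $|\Psi|=2$. For the centre use an involution of $T$, which has $|\Psi|=4\le B=5$. The centralisers of the leaves contain $U_{\pm\alpha}$ and $U_{\pm\beta}$.

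\item \emph{$G=\Sp(4,q)$ with $q$ even.} Choose $\eps$ with $3\mid q-\eps$. For $q>8$, a prime $r>3$ also divides $q-\eps$. Let $g,h$ be commuting elements of $\SL(2,q)$ of orders $3$ and $r$. Inside the maximal subgroup $M=\SL(2,q)\wr C_2$, take the centre generated by $(g,1)$, and leaves generated by $(h,1)$, $(1,h)$ and $(h,h)$. All have $|\Psi|=2\le B$. The centralisers of the leaves contain both factors and the element interchanging them, so they generate a group containing $M$. They also contain $C_G((h,h))\cong\mathrm{GL}^\eps(2,q)$, which is larger than $C_M((h,h))$. So they generate $G$.
\end{itemize}

\subsection{Higher rank}

There remain the groups, other than Ree groups, with $l\ge3$.

First let $G=\PSL(4,q)$, so $B=9/2$. Let $g\in\SL(2,q)$ have order $b$. The elements $x=\diag(\xi,\xi,\xi^{-1},\xi^{-1})$ and $y=\diag(g,g)$ commute and have $|\Psi|=4$. The normaliser of $\langle y\rangle$ is the image of the maximal subgroup $\SL(2,q^2).(q+1).2$. This contains no transvections, whereas the centraliser of $x$ does. So $\langle x\rangle$ and $\langle y\rangle$ form the required star.

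In every other case we choose a set $I$ of pairwise non-adjacent simple roots, each fixed by $\sigma$. The leaves are the groups $\langle x_{I\cup O}\rangle$, where $O$ runs over the $\sigma$-orbits on $\Pi$. Their centralisers contain all simple root subgroups of $G$ and their opposites, so the star will be generating. We need $|\Phi_{I\cup O}|\le B$ for all $O$. We also need a centre $\langle y\rangle$ of order prime to $a$, commuting with the leaves, with $|\Psi(y)|\le B$.

For $\PSU(n,q)$ with $n\ge4$, take $I=\emptyset$. Here $B=(n-1)^2/2$, and $|\Phi_O|$ is at most $4$ for $n$ even and at most $6$ for $n$ odd. Fix a vector $\nu$ in the coroot lattice with $\sigma\nu=-\nu$, orthogonal only to the roots fixed by $\sigma$. Let $y=\nu(\eta)$, where $\eta\in\GF(q^2)$ has order $b$. Then $y\in T\cap G$, and $|\Psi(y)|=2\lfloor n/2\rfloor\le B$ for large $q$.

For ${}^3D_4(q)$, take $I=\emptyset$, so $|\Phi_O|\le6$ and $B=10$. Let $\eta$ have prime order greater than $3$ dividing $q^2+q+1$; this order does not divide $q-1$. With $\alpha_2$ the central node, put $y=\alpha_1^\vee(\eta)\alpha_3^\vee(\eta^q)\alpha_4^\vee(\eta^{q^2})\in T\cap G$. The positive roots trivial on $y$ are $\alpha_2$, $\alpha_1+\alpha_2+\alpha_3+\alpha_4$ and their sum, so $|\Psi(y)|=6$.

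For the remaining types, $I$ is given in the table below, in Bourbaki's numbering. Let $I^\perp$ be the set of roots orthogonal to all of $I$. Fix integers $k_\alpha$ such that $\sum_{\alpha\in I}k_\alpha\alpha^\vee$ is orthogonal only to the roots in $I^\perp$. Let $g\in\SL(2,q)$ have order $b$, and put
\[y=\prod_{\alpha\in I}\varphi_\alpha(g^{k_\alpha}),\]
where $\varphi_\alpha:\SL(2,q)\to\langle U_{\pm\alpha}\rangle$ is the natural map. Then $y$ commutes with the leaves and has order dividing $b$. It is conjugate in $\mathbf G$ to $\prod_\alpha\alpha^\vee(\eta^{k_\alpha})$ with $\eta$ of order $b$, so $|\Psi(y)|=|I^\perp|$ for large $q$.

In the table $k=\lfloor n/3\rfloor$ and $I_k=\{\alpha_1,\alpha_4,\dots,\alpha_{3k-2}\}$. The fourth column is an upper bound for $|\Phi_{I\cup O}|$.
{\small\[\begin{array}{l|c|c|c|c}
\text{type}&I&|I^\perp|&|\Phi_{I\cup O}|&B\\\hline
A_{n-1},\ n\ge5&I_k&(n-2k)(n-2k-1)&2k+4&(n-1)^2/2\\
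B_n,C_n,\ n\ge3&I_k&2k+2(n-2k)^2&2k+4&n^2-n/2\\
D_n,{}^2D_n,\ n\ge4&I_k&2k+2(n-2k)(n-2k-1)&2k+4\ (*)&n^2-3n/2\\
F_4&\{\alpha_1\}&18&6&22\\
E_6,{}^2E_6&\{\alpha_2\}&30&6&33\\
E_7&\{\alpha_1,\alpha_7\}&26&8&119/2\\
E_8&\{\alpha_1,\alpha_8\}&60&8&116
\end{array}\]}
At $(*)$, read $2k+10$ for ${}^2D_n$ with $3\mid n$. In each row the third and fourth entries are at most $B$. This is a direct check for $n\le5$, and follows from $k\le n/3$ and $n-2k\le n/2$ for $n\ge6$.

This proves part (c) of Theorem~\ref{t:main}, the lower bound in (b), and the assertion about cycles.

\subsection{Upper bounds}

\begin{proposition}\label{p:upper}
Let $q$ be an odd prime, $n=q-\eps$ and $G=\PSL^\eps(3,q)$.
\begin{enumerate}
\item $\cw(G)\ll\tau(n)q^4$.
\item If $n=rt$, where $r$ is a prime not dividing $t$, then $\lambda(G)\le t^4q^{4+o(1)}$.
\item If $n$ is a power of $2$, then $\cw(G)\ll q^3$ and $\lambda(G)\le q^{3+o(1)}$.
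\end{enumerate}
\end{proposition}

\begin{proof}
We may work in $\mathrm{PGL}^\eps(3,q)$. Call an element \emph{regular} if a matrix representing it has minimal polynomial of degree $3$. The other elements are the identity, the homologies and the elations. The homologies lie in $O(q^4)$ cyclic groups of order $n$, and the elations generate $O(q^3)$ subgroups. So the non-regular elements form $O(\tau(n)q^4)$ classes of twins.

For regular $g$, let $A(g)$ be the group of elements represented by polynomials in a matrix for $g$. Adjacent regular elements generate the same matrix algebra. So a connected set of regular elements lies in a single group $A(g)$. This group is $C_n\times C_n$, or is cyclic of order $q^2-1$, $q^2+\eps q+1$ or $nq$, or has order $q^2$. It therefore has at most $(q+1)^2$ elements. Unless it is $C_n\times C_n$, its induced paths have $q^{o(1)}$ vertices.

(a) Give each class of non-regular twins its own label. Add the components of the regular part one at a time. For each, give its vertices distinct fresh labels, insert all edges incident with it, and then move its vertices to a label that is never used for joining. This needs $O(\tau(n)q^4)$ labels.

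(b) Consider an induced path in $C_n^2=C_r^2\times C_t^2$. At most $t^2$ of its vertices have trivial $r$-part. Between these, the $r$-parts all generate the same subgroup, so each intervening segment has at most $t^2$ vertices. Thus the path has $O(t^4)$ vertices. An induced path in the whole group has at most $q^{4+o(1)}$ non-regular vertices, and these cut it into segments each lying in some $A(g)$.

(c) Delete the identity and the elations, which form $O(q^3)$ classes of twins. For a remaining element $g$ of even order, let $i(g)$ be the involution in $\langle g\rangle$. If $g$ has odd order, then it is regular and $A(g)$ is cyclic or a $q$-group. In that case let $i(g)$ be the unique involution of $A(g)$, or $1$ if there is none.

Adjacent remaining vertices have the same value of $i$. The homologies with a given value of $i$ lie in one cyclic $2$-group. So in each remaining component the homologies form a clique, with at most $\log_2n$ classes of twins. An induced path in such a component has at most two homologies, and hence $q^{o(1)}$ vertices, since $C_n\times C_n$ is now a $2$-group. This bounds $\lambda$. For $\cw$, proceed as in (a), but reuse the labels of the homologies after finishing each component. This needs $O(q^3)$ labels.
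\end{proof}

Part (c) gives the upper bound in Theorem~\ref{t:main}(b). For the primes $q>5$ in Heath-Brown's theorem, $\tau(q-1)$ is bounded and $q-1$ is not a power of $2$. So parts (a) and (b) give Theorem~\ref{t:main}(d), and the proof of that theorem is complete.

\section{Paths on at most 61 vertices}

We now prove Theorem~\ref{t:small}. The group $\PSL(3,4)$ has $\lambda=3$ \cite{CMM}. In view of Proposition~\ref{p:part} and Example~\ref{e:A7}, we must show that $\lambda(G)\ge61$ for all other simple groups, with equality for $M_{22}$. As in \cite{CMM}, we reduce to a few subgroups. Example~\ref{e:S6} deals with $A_n$ for $n\ge8$.

\subsection{Groups of Lie type}

\begin{proposition}\label{p:lie}
We have $\lambda(G)\ge61$ if $G$ is a central quotient of $\SL(3,q)$ with $q\ne2,4$ or of $\SU(3,q)$ with $q>2$, or $G=\PSp(4,q)$ with $q\ge5$ odd, or $G={}^2G_2(q)$ with $q\ge27$.
\end{proposition}

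\begin{proof}
In the first two cases $q-\eps$ does not divide $3$, so $G$ contains non-scalar homologies. For $\SL(3,q)$, take as points the flags $(R,m)$ of the projective plane, each represented by a group of order $p$ of transvections with centre $R$ and axis $m$. Take as lines the antiflags $(R',m')$, represented by conjugates of a fixed cyclic group of homologies. The two groups commute when $R\in m'$ and $R'\in m$. Each line has $q+1$ points, and each point is on $q^2$ lines. Two points on a common line determine $R'$ and $m'$. For $\SU(3,q)$, the same construction with isotropic and non-isotropic points gives the Hermitian unital, which again has $q+1$ points on each line and $q^2$ lines on each point. Lemma~\ref{l:greedy}(b) applies in both cases.

For $\PSp(4,q)$, represent each projective point by a group of order $p$ of transvections. Each non-degenerate $2$-space $W$ gives an involution, shared only with $W^\perp$, which commutes with the points of $W$. Take a longest chain in which $\ell_i$ is the involution given by the span of $f_i$ and $f_{i+1}$. The $q^2$ non-degenerate $2$-spaces through $f_j$ give distinct involutions. For each, either its involution or all its other $q$ points have been used. So $q^2\le(j-1)(1+1/q)$, and $j>16$.

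In ${}^2G_2(q)$, an involution has centraliser $C_2\times\PSL(2,q)$, which contains $(q^2-1)/2$ subgroups of order $3$. Each of these has centraliser of order $2q^2$ \cite{Ward}, containing $q$ involutions. Apply Lemma~\ref{l:greedy}(a).
\end{proof}

Each remaining group of Lie type contains one of these groups or $S_6$; see \cite{Wilson,BHR,ATLAS}.
\begin{itemize}
\item The groups $\PSp(4,3)\cong\PSU(4,2)$ and $\Sp(4,2^f)$ contain $S_6\cong\Sp(4,2)$.
\item For $n\ge4$, the group $\PSU(n,q)$ contains $\SU(3,q)$, and contains $\PSU(4,2)$ if $q=2$.
\item The groups $G_2(q)$ and ${}^3D_4(q)$ contain $\SL(3,q)$ if $q$ is odd, and $\PSU(3,3)$ if $q$ is even.
\item The groups ${}^2F_4(q)'$ contain $\PSL(3,3)$.
\item All the others have Lie rank at least $3$. They contain a central quotient of $\SL(3,q)$ if $q$ is odd, and $\Sp(4,2)$ if $q$ is even.
\end{itemize}

\subsection{Sporadic simple groups}

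Facts about individual groups are taken from \cite{ATLAS}.

\begin{proposition}
We have $\lambda(M_{11})\ge61$ and $\lambda(M_{22})=61$.
\end{proposition}

\begin{proof}
The graph $\Gamma_{2,3}(M_{11})$ is the twin reduction of the difference graph studied in \cite{BCDD}. It is shown there to have girth $10$, with $165$ points (involutions) of degree $4$ and $220$ lines of degree $3$. Suppose that a longest chain has $j\le15$ points.

As in Lemma~\ref{l:greedy}, each of the three lines through $f_j$ other than $\ell_{j-1}$ contains two earlier points. Let $u$ of these three lines occur in the chain. Together with $f_{j-1}$ we have seven points, and six gaps between their successive indices. Of these gaps, $u$ have length $1$, and the girth forces the others to be at least $3$. So $j\ge20-2u$, and $u=3$. Thus all four lines through the last point of any longest chain occur in that chain.

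We now use P\'osa's rotations. If $f_j$ is on $\ell_i$ with $i<j-1$, then
\[f_1,\dots,f_i,\ell_i,f_j,\ell_{j-1},f_{j-1},\dots,f_{i+1}\]
is a longest chain with the same lines. Call the last point of any longest chain with these lines an \emph{end}. Each end is then collinear with other ends along three different lines. Take an end, three such neighbours, and one end at distance two from it. By the girth, they lie on $4+9+3=16$ distinct lines. All these occur in the chain, contradicting $j\le15$.

In $M_{22}$ there is one class of elements of order $2$ and one of order $3$, with centralisers of orders $384$ and $36$. The element orders are $1,\dots,8$ and $11$. There is a subgroup $M=E{:}A_6$, where $E=2^4$ is the symplectic module for $A_6=\Sp(4,2)'$. Each involution of $E$ has centraliser of order $384$ in $M$. Each of the $20$ non-degenerate $2$-spaces $W\le E$ is centralised by four subgroups of order $3$, and each of these has centraliser $W{:}3^2$ in $M$. So these centralisers are the full centralisers in $M_{22}$. Hence the $15$ involutions and $80$ subgroups form a component of $\Gamma_{2,3}(M_{22})$, and all components are conjugate.

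Non-orthogonality on $E\setminus\{0\}$ is an $8$-regular graph on $15$ vertices, so it has a Hamiltonian path by Dirac's theorem. Each $W$ contains at most two edges of this path, so we can assign distinct subgroups of order $3$ to the edges. Every involution commutes with $16$ such subgroups, so we can add one more at each end. This gives a path on $31$ vertices in $\Gamma_{2,3}(M_{22})$, and $\lambda(M_{22})\ge61$.

Conversely, take an induced path on at least four vertices in $P(M_{22})$. An element of order $4$ or $8$ can occur only as an end, next to its involution. Between successive involutions there are exactly three vertices, of orders $6,3,6$. Beyond the first or last involution there are at most three vertices, and at most two if all $15$ involutions of the component are used. So the path has at most $\max\{57+4,\,53+6\}=61$ vertices.
\end{proof}

In $J_1$, an involution has centraliser $C_2\times A_5$, and so commutes with ten subgroups of order $3$. Each of these has centraliser $C_3\times D_{10}$, with five involutions. Two of the five generate $D_{10}$, which centralises only one subgroup of order $3$, since an element of order $5$ has centraliser of order $30$. So Lemma~\ref{l:greedy}(b) applies.

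In $J_3$, a subgroup of type $3A$ has centraliser $C_3\times A_6$, with $45$ involutions. Each involution commutes with $45\cdot1920/2160=40$ such subgroups. So Lemma~\ref{l:greedy}(a) applies.

The groups $J_2$ and $Th$ contain $\PSU(3,3)$, and $He$ and $Ru$ contain $S_6$. The other sporadic groups contain $M_{11}$, as noted in \cite{CMM}. This proves Theorem~\ref{t:small}.

\section{Arbitrary finite groups}

A path in the power graph of a quotient need not lift to one of the same shape. We show that when lifting fails, the kernel supplies other edges. The argument for this is modelled on Thompson's $A\times B$ lemma.

\begin{proof}[Proof of Theorem~\ref{t:sections}]
A cyclic section of $G$ is isomorphic to a subgroup of $G$. This settles the case where $S$ is $\PSL(2,q)$ or $\Sz(q)$. We show that if $S$ is any other sufficiently large simple group, then $\lambda(G)\ge k$.

By passing to a section of $S$, we may assume that $S$ is a large group of the form $A_n$, $\PSL^\eps(3,q)$, $\PSp(4,q)$ or ${}^2G_2(q)$. (In large rank use the Weyl group; for ${}^2F_4(q)$ use its subgroup $\Sp(4,q)$.) Then for some distinct primes $r,s$, the graph $\Gamma_{r,s}(S)$ has a non-empty subgraph $\Delta$ of minimum degree at least $k$:
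\begin{itemize}
\item in $A_n$, use $r$-cycles and $s$-cycles, for fixed odd primes $r,s\ge k$;
\item in $\PSp(4,q)$, use subgroups of different odd prime orders in two commuting copies of $\SL(2,q)$;
\item in the other groups, use the configurations of Proposition~\ref{p:lie}, with homologies of prime order.
\end{itemize}

Replace $G$ by a minimal subgroup mapping onto $S$. Then $G$ is perfect, and the kernel $N$ lies in the Frattini subgroup and so is nilpotent. Let $\widetilde\Delta$ have as vertices the cyclic $r$-subgroups and $s$-subgroups of $G$ whose images are vertices of $\Delta$. Join two of them if they centralise each other and their images are adjacent in $\Delta$.

No vertex properly contains another, since a proper subgroup of a vertex has trivial image. So, as in Lemma~\ref{l:sub}, paths in $\widetilde\Delta$ give induced paths in $P(G)$. Lifting an element of order $rs$ shows that $\widetilde\Delta$ has an edge. It therefore suffices to show that every non-isolated vertex has degree at least $k$. By symmetry, consider an $r$-subgroup $\langle x\rangle$ adjacent to an $s$-subgroup $\langle y\rangle$. Let $R$ be the Sylow $r$-subgroup of $N$.

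Suppose that $R\le Z(G)$. Let $Y$ be any neighbour in $\Delta$ of the image of $\langle x\rangle$. Since $R\langle x\rangle$ is a Sylow $r$-subgroup of $N\langle x\rangle$, the Frattini argument gives an $s$-element $y'$ normalising $R\langle x\rangle$ whose image generates $Y$. It centralises $R$ and $R\langle x\rangle/R$, and hence centralises $x$ by coprime action. So $\langle x\rangle$ has at least $k$ neighbours.

Now suppose that $R\not\le Z(G)$. Let $R_1\le R$ be minimal among the non-central normal subgroups of $G$, and let $V=R_1/R_2$ be a chief factor. Then $R_2\le Z(G)$, and $N$ centralises $V$. If $G$ centralised $V$, the three subgroups lemma would make $R_1$ central, since $G$ is perfect. So $S$ acts faithfully on $V$.

Put $W=C_{[V,y]}(x)$. As $x$ induces an automorphism of order $r$ on the elementary abelian $r$-group $V$, we have
\[|W|\ge\max\{r,\ |[V,y]|^{1/r}\}.\]
Let $K$ be the preimage of $W$ in $R_1$. The map $w\mapsto[w,x]$ is a homomorphism from $K$ to $R_2$, and takes the same value at $w$ and $w^y$. So $x$ centralises $[K,y]$, which maps onto $[W,y]=W$. An element of $[K,y]$ normalising $\langle y\rangle$ must centralise $y$, and so lies in $R_2$. The conjugates of $\langle y\rangle$ under $[K,y]$ therefore give at least $|W|$ neighbours of $\langle x\rangle$.

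If $r\ge k$, we are done. Otherwise $S$ is of Lie type and of bounded rank, so it is generated by at most $h$ conjugates of the image of $y$, where $h$ is an absolute constant \cite{GS}. Then $|[V,y]|\ge|V|^{1/h}$, and so $|W|\ge|V|^{1/(hk)}$. Since $S$ acts faithfully on $V$, this is at least $k$ when $|S|$ is large enough.
\end{proof}

\end{document}
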